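# Tree languages definable in Δ₃, and piecewise testable graph languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a regular language of finite trees can be defined both by a $\Sigma_3$ sentence and by a $\Pi_3$ sentence of first-order logic. The algorithm comes from an identity that characterizes $\Delta_n$ on trees for every $n\ge 2$. The method also applies to graphs. On hereditary classes of bounded clique-width, we give decidable characterizations of $\Delta_2$ and of the boolean combinations of $\Sigma_1$ sentences. The latter is a graph version of Simon's theorem.

## 1. Introduction

First-order logic is the yardstick for many formalisms on finite trees, from branching temporal logics to the navigational part of XML query languages. Counting quantifier alternations organizes it into a hierarchy
$$\Sigma_1\subseteq \mathcal B\Sigma_1\subseteq\Delta_2\subseteq\Sigma_2\subseteq\mathcal B\Sigma_2\subseteq\Delta_3\subseteq\Sigma_3\subseteq\cdots$$
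Here $\mathcal B$ denotes boolean closure, and a language is in $\Delta_n$ if both it and its complement are in $\Sigma_n$. The standard test of our understanding of a level is an *effective characterization*: an algorithm that decides whether a given regular language belongs to it.

For words, Simon [20] characterized $\mathcal B\Sigma_1$, whose members are called piecewise testable. Pin and Weil [14] treated $\Delta_2$ and $\Sigma_2$. Place and Zeitoun [16] obtained $\mathcal B\Sigma_2$, $\Delta_3$ and $\Sigma_3$. One of their main ideas was to reduce membership at one level to a separation problem at the level below. Higher levels were reached in [15, 17].

Progress on trees has been slower. Bojańczyk, Segoufin and Straubing [6] extended Simon's theorem to forests, and Bojańczyk and Segoufin [5] characterized $\Delta_2$. Goubault-Larrecq and Schmitz [11] later showed that separation by piecewise testable tree languages is decidable. To our knowledge, no effective characterization of a level above $\Delta_2$ has been published for trees. For graphs, the closest result we know is Bojańczyk's characterization of first-order logic with separator predicates on bounded pathwidth [2].

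The present paper characterizes every level $\Delta_{n+1}$ on forests by a single identity, and proves that **membership in $\Delta_3$ is decidable**. It then extends the decidable characterizations of [5] and [6] from forests to all hereditary classes of bounded clique-width that are definable in counting monadic second-order logic.

Our identity is the forest counterpart of the one known for words [1, 13, 14, 16]. The new ingredient is the proof that it is sufficient. The proofs for words use factorization forests or Green's relations, and on a tree they lead to a recursion into side subtrees with no bound on its depth. We avoid recursion altogether. We take a smallest description of a forest that determines its image in the syntactic algebra, and show that a large description can always be shortened.

Sections 2 and 3 fix the logical and algebraic notation. Section 4 contains the main result. Section 5 deals with graphs. Section 6 covers unordered forests, languages of trees, and classes of unbounded clique-width. Section 7 lists some questions that we leave unanswered.

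## 2. Notation

**Forests and contexts.** We follow the conventions of [6]. Forests over a finite alphabet are finite, unranked and ordered. They are built from the empty forest $0$ by concatenation $s+t$ and by adding a root, written $as$. A *context* is a forest in which one leaf is a hole $\square$. We write $ps$ and $pq$ for the results of substituting a forest $s$ or a context $q$ for the hole of $p$.

A forest is a relational structure with a unary predicate for each label, the strict ancestor order $<$, and the depth-first order $<_{\rm dfs}$. The universe of a context consists of its nodes other than the hole. It has three more unary predicates: *above* for the ancestors of the hole, *left* for the other nodes that precede the hole, and *right* for the nodes that follow it. These predicates determine the position of the hole, so a context can be treated as a forest over a larger alphabet.

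**Pieces.** If $Y$ is a set of nodes of a forest or context $s$, then $s[Y]$ is the substructure induced by $Y$. It is again a forest or a context, and is called a *piece* of $s$.

**Logic.** The $\Sigma_0$ and $\Pi_0$ formulas are the quantifier-free ones. The $\Sigma_{n+1}$ formulas are obtained from $\Pi_n$ formulas using $\wedge$, $\vee$ and $\exists$. The $\Pi_{n+1}$ formulas are their negations. Every $\Sigma_{n+1}$ sentence is equivalent to a finite disjunction of sentences $\exists\bar x\,\psi(\bar x)$ with $\psi$ in $\Pi_n$.

We write $s\lesssim_{n,k}t$ if every $\Sigma_n$ sentence of quantifier rank at most $k$ that holds in $s$ also holds in $t$. In that case $\Pi_n$ sentences of rank at most $k$ transfer from $t$ to $s$. We write $s\equiv_{n,k}t$ if the relation holds in both directions. This equivalence has finitely many classes, each definable in $\mathcal B\Sigma_n$. The same notation is used for contexts and for structures with distinguished nodes.

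**Lemma 1.** *The operations $ps$, $pq$, $s+t$, $s+\square$ and $\square+s$ are monotone for $\lesssim_{n,k}$ in each argument, also in the presence of distinguished nodes.*

*Proof.* Each result is defined without quantifiers in the disjoint union of the arguments. For instance, in $ps$, a node of $p$ is an ancestor of the nodes of $s$ if and only if it is *above*. It precedes them if and only if it is *above* or *left*.

The relation $\lesssim_{n,k}$ corresponds to the $k$-round Ehrenfeucht–Fraïssé game in which Spoiler starts on the first structure and changes sides at most $n-1$ times. On a disjoint union, Duplicator wins by playing her strategies for the components independently. ∎

**Lemma 2.** *Let $m\ge2$. Let $K,K'$ be $\Sigma_m$ languages of nonempty forests, and let $P$ be a $\Sigma_m$ language of contexts. Then $PK=\{ps:p\in P,\ s\in K\}$ and $K+K'$ are in $\Sigma_m$.*

*Proof.* In a factorization $t=ps$ with $s$ nonempty, the nodes of $s$ form an interval $I=[x,y]$ of the depth-first order. Conversely, such an interval comes from a factorization exactly when the following two $\Pi_1$ conditions hold:

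- every descendant of a node of $I$ is in $I$;
- a node outside $I$ is an ancestor of a given node of $I$ if and only if it is an ancestor of $x$.

The set $I$ and the three extra predicates of $p$ are defined from $x$ and $y$ without quantifiers. To define $PK$, we quantify $x$ and $y$ existentially and state the two conditions. We then relativize the sentence for $K$ to $I$, and the sentence for $P$ to the complement of $I$.

Finally, $K+K'=(K+\square)K'$. The language $K+\square$ is defined by the sentence for $K$ together with "all nodes are *left*". ∎

**The problem.** Given a regular forest language, decide whether it belongs to $\Delta_n$.

## 3. Forest algebras

**The syntactic algebra.** We need only the basic definitions of [7]. Fix a regular forest language $L$. Two forests $s,s'$ are identified if $rs\in L\Leftrightarrow rs'\in L$ for all contexts $r$. Two contexts $p,p'$ are identified if $rps\in L\Leftrightarrow rp's\in L$ for all $r$ and $s$. The classes form finite monoids $H_L$ and $V_L$, with $V_L$ acting on $H_L$.

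The pair $(H_L,V_L)$ is the *syntactic algebra* of $L$, and it can be computed from an automaton. We write $\alpha$ for the quotient morphism and call $\alpha(s)$ the *type* of $s$. The set of forests or contexts of a given type is effectively regular.

**Idempotents.** An element $e$ of a monoid is *idempotent* if $ee=e$. The following is a standard consequence of Ramsey's theorem.

**Fact 3.** *Fix a finite monoid and a number $m$. Every sufficiently long sequence of elements contains $m$ consecutive nonempty blocks whose products are all equal to the same idempotent.*

**Pieces of level $n$.** For $u,v\in V_L$, we write $v\preceq_n u$ if for every $k$ there are contexts $p\lesssim_{n,k}q$ with $\alpha(p)=v$ and $\alpha(q)=u$.

For $n=1$ this is the piece relation of [6], because by pumping every context has a piece of the same type and of bounded size. For words, these relations were introduced in [16].

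**Lemma 4.** *Let $n\ge1$.*

1. *There is a $k$ such that $p\lesssim_{n,k}q$ implies $\alpha(p)\preceq_n\alpha(q)$.*
2. *We have $v\not\preceq_n u$ if and only if some $\Sigma_n$ sentence is true in all contexts of type $v$ and false in all contexts of type $u$.*

*Proof.* For each of the finitely many pairs $v\not\preceq_n u$, choose a rank at which no suitable $p,q$ exist. The largest of these ranks satisfies (1).

For (2), a separating sentence of rank $k$ rules out $p\lesssim_{n,k}q$ for contexts $p,q$ of types $v,u$. Conversely, suppose that $v\not\preceq_n u$, and take $k$ from (1). For each $p$ of type $v$, form the conjunction of the $\Sigma_n$ sentences of rank at most $k$ that hold in $p$. There are finitely many such conjunctions up to equivalence, and their disjunction is a separating sentence. ∎

## 4. Languages definable in $\Delta_n$

Our main result has two parts. The first holds at every level.

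**Theorem 5.** *Let $n\ge1$. A regular forest language is definable in $\Delta_{n+1}$ if and only if its syntactic algebra satisfies*
$$eve=e\qquad\text{for every idempotent } e\in V_L \text{ and every } v\preceq_n e. \tag{1}$$

The second makes the identity effective for $n=2$.

**Theorem 6.** *It is decidable whether a regular forest language is definable in $\Delta_3$.*

For $n=1$, Theorem 5 is the theorem of Bojańczyk and Segoufin [5]. In general, together with Lemma 4, it reduces membership in $\Delta_{n+1}$ to separation by $\Sigma_n$ sentences.

As an example, consider the language "every tree of the forest is $aa$" from [6]. Let $e$ and $v$ be the types of $aa+\square$ and $a+\square$. Then $e$ is idempotent, $v\preceq_1e$, and $eve\ne e$. So the language is not in $\Delta_2$. It is in $\Pi_2$, hence in $\Delta_3$, and accordingly $v\not\preceq_2e$.

Sections 4.1 and 4.2 prove the two implications of Theorem 5. Section 4.3 proves Theorem 6.

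### 4.1 Correctness of the identity

Suppose that $L$ and its complement are both disjunctions of sentences $\exists\bar x\,\psi(\bar x)$, where $\bar x$ has length at most $k$ and $\psi$ is a $\Pi_n$ formula of rank at most $k$. Let $e$ be idempotent and $v\preceq_n e$. Choose contexts $p\lesssim_{n,k}q$ of types $v$ and $e$.

Take any context $r$ and forest $s$, and put $t=rq^{k+3}s$. The forest $t$ satisfies one of the sentences $\exists\bar x\,\psi(\bar x)$, either for $L$ or for its complement. Fix witnesses $\bar x$. Among the $k+1$ copies of $q$ that are neither first nor last, one contains no witness. Replace this copy by $p$, obtaining $t'$.

By Lemma 1, $(t',\bar x)\lesssim_{n,k}(t,\bar x)$. Hence $\psi(\bar x)$ holds in $t'$, and so $t\in L$ if and only if $t'\in L$. The types of $t$ and $t'$ are $\alpha(r)\,e\,\alpha(s)$ and $\alpha(r)\,eve\,\alpha(s)$. Since $r$ and $s$ were arbitrary, $eve=e$.

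### 4.2 Completeness of the identity

Assume (1), and fix $k$ as in Lemma 4(1). In this section, a *class* is an equivalence class of contexts under $\equiv_{n,k}$. By Lemma 1, the classes form a finite monoid. The identity gives
$$\alpha(qpq)=\alpha(q)\qquad\text{if $p,q$ are in the same class and $\alpha(q)$ is idempotent.} \tag{2}$$

A *pattern* is a term generated by the grammar
$$\pi\ ::=\ a\ \mid\ a\pi\ \mid\ \pi+\pi\ \mid\ [\varepsilon]\pi,$$
where $a$ is a letter and $\varepsilon$ is a class. Its *size* is the number of nodes in its syntax tree. A forest *matches* $\pi$ if it is obtained by replacing each occurrence of a symbol $[\varepsilon]$ with some context from $\varepsilon$. Different occurrences are replaced independently. A pattern is *uniform* if all forests that match it have the same type.

Completeness follows from the next proposition.

**Proposition 7.** *There is a number $B$ such that every nonempty forest matches a uniform pattern of size at most $B$.*

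*Proof of completeness in Theorem 5.* Each class is definable in $\mathcal B\Sigma_n\subseteq\Sigma_{n+1}$. The singletons $\{a\}$ and $\{a\square\}$ are definable in $\Sigma_2$. By Lemma 2 and induction, the forests that match a given pattern form a $\Sigma_{n+1}$ language.

If the pattern is uniform, this language is contained in $L$ or in its complement. There are finitely many patterns of size at most $B$, and $\{0\}$ is in $\Pi_1$. By Proposition 7, both $L$ and its complement are therefore finite unions of $\Sigma_{n+1}$ languages. ∎

To prove the proposition we need a familiar computation from the theory of locally trivial semigroups [13]. Using Fact 3, fix $N$ such that every sequence of $N$ elements of $V_L$ has a nonempty block with an idempotent product.

**Lemma 8.** *Let $\varepsilon$ be an idempotent class, and let $q_1,\dots,q_N,q'_1,\dots,q'_N\in\varepsilon$. Then the type of*
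$$q_1\cdots q_N\;p\;q'_1\cdots q'_N$$
*is the same for all $p\in\varepsilon$.*

*Proof.* Write $q_1\cdots q_N=r_1qr_2$ and $q'_1\cdots q'_N=r'_1q'r'_2$, where $q$ and $q'$ are nonempty blocks of idempotent type. Put $z=r_2\,p\,r'_1$. Since $\varepsilon$ is idempotent, the contexts $q$, $q'$ and $zq'$ all belong to $\varepsilon$. Applying (2) first to $q'$ and then to $q$, we get
$$\alpha(qzq')=\alpha\big(qz\,(q'qq')\big)=\alpha\big((q\,zq'\,q)\,q'\big)=\alpha(qq').$$
The whole product thus has type $\alpha(r_1qq'r'_2)$, which does not depend on $p$. ∎

*Proof of Proposition 7.* Let $t$ be a nonempty forest. An expression for $t$ without symbols $[\varepsilon]$ is a uniform pattern, since only $t$ matches it. Let $\pi$ be a uniform pattern of minimum size that is matched by $t$. We show that the depth of $\pi$ is bounded independently of $t$. This suffices, because the symbols have arity at most two.

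A *pattern context* is a pattern with a hole in place of one subpattern. By Lemma 1, all contexts that match a given pattern context belong to one class, which we call its class. The class of a composition of pattern contexts is the product of their classes.

Suppose that $\pi$ has a long branch. Cutting the branch at each of its nodes gives a long sequence of pattern contexts. Apply Fact 3 to their classes, with $m=2N+2$. We obtain a decomposition
$$\pi=\sigma\;\sigma_1\cdots\sigma_N\;\mu\;\sigma'_1\cdots\sigma'_N\;\pi_0$$
in which $\mu$ and all the $\sigma_i,\sigma'_i$ have the same idempotent class $\varepsilon$. Here $\mu$ is the product of the two middle blocks, so it has at least two symbols. Define
$$\pi'=\sigma\;\sigma_1\cdots\sigma_N\;[\varepsilon]\;\sigma'_1\cdots\sigma'_N\;\pi_0 .$$
This pattern is smaller than $\pi$, and $t$ matches it.

We claim that $\pi'$ is uniform. A forest that matches $\pi'$ has the form
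$$r\;q_1\cdots q_N\;p\;q'_1\cdots q'_N\;s,$$
where the factors match the corresponding parts of $\pi'$. In particular, $p$ and all the $q_i,q'_i$ belong to $\varepsilon$. Replace $p$ with any context that matches $\mu$. By Lemma 8, the type of the forest does not change. The new forest matches $\pi$, so it has the type of $t$.

Thus $\pi'$ is uniform, contradicting the minimality of $\pi$. ∎

### 4.3 Computing the relation $\preceq_2$

Identity (1) can be checked by inspection once $\preceq_n$ is known. Theorem 6 is therefore a consequence of the following.

**Proposition 9.** *The relation $\preceq_2$ on $V_L$ is computable.*

We use two published theorems.

- **Kruskal's theorem** [12]. In every infinite sequence of forests over a finite alphabet, some forest is isomorphic to a piece of a later one.
- **The boundedness theorem of Colcombet and Löding** [8], in the following special case. Given an MSO formula $\varphi(X)$ over finite ranked trees, one can decide whether there is an $m$ such that every tree has a set $X$ of at most $m$ nodes satisfying $\varphi$.

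The second theorem applies to forests and contexts through the first-child, next-sibling encoding.

The next lemma is a separation version of the description of $\Sigma_2$ by bounded cores, due to Sankaran et al. [18]. The use of a well-quasi-order for this purpose appears in [19].

**Lemma 10.** *For sets of contexts $P$ and $Q$, the following are equivalent.*

1. *Some $\Sigma_2$ sentence is true on $P$ and false on $Q$.*
2. *There is an $m$ such that every $p\in P$ has a set $X$ of at most $m$ nodes with $p[Y]\notin Q$ for all $Y\supseteq X$.*

*Proof.* Assume (1), and let $X$ be the set of witnesses for the existential quantifiers in $p$. Since $\Pi_1$ formulas are preserved in substructures, every $p[Y]$ with $Y\supseteq X$ satisfies the sentence. Hence it lies outside $Q$.

Assume (2). For $0\le j\le m$, call a context $p$ with distinguished nodes $x_1,\dots,x_j$ *bad* if $p[Y]\in Q$ for some $Y$ containing these nodes. A structure that has a bad piece, with the same distinguished nodes, is itself bad.

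Recording the distinguished nodes in the labels turns these structures into forests over a finite alphabet. By Kruskal's theorem, there are finitely many minimal bad structures. Containing one of them is a $\Sigma_1$ condition, so "not bad" is expressed by a $\Pi_1$ formula $\psi_j(x_1,\dots,x_j)$. The sentence
$$\bigvee_{j\le m}\exists x_1\cdots x_j\ \psi_j$$
is true on $P$ by (2). It is false on $Q$, since $Y$ may be the set of all nodes. ∎

*Proof of Proposition 9.* Given $u,v\in V_L$, let $P$ and $Q$ be the sets of contexts of types $v$ and $u$. Both are effectively MSO-definable. By relativizing the sentence for $Q$, we compute an MSO formula $\varphi(X)$ that says:

> if the input is a context in $P$, then no set $Y\supseteq X$ induces a context in $Q$.

By Lemmas 4 and 10, $v\not\preceq_2u$ holds exactly when every input has a set of bounded size satisfying $\varphi$. This is decidable by the boundedness theorem. ∎

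## 5. Graphs of bounded clique-width

A graph does not come with a definable decomposition, so Lemma 2 is no longer available. At the first level, we can do without it by using closure under induced subgraphs.

**Graphs and terms.** A *graph* is a finite, possibly empty, structure with unary and binary predicates. A class is *hereditary* if it is closed under induced subgraphs.

Fix a finite set of colours. A *term* is a binary tree whose leaves are labelled by $0$, denoting the empty graph, or by coloured one-vertex graphs. An inner node takes the disjoint union of its two arguments and adds edges between them according to the colours of the endpoints. It then recolours each argument by a function on colours. A class has bounded clique-width if and only if, for some finite set of colours, all its members are values of terms [9, 21].

We identify the vertices of the value of a term $t$ with its nonzero leaves. The *piece* $t[Y]$ is obtained by replacing the vertices outside $Y$ with $0$. Its value is the subgraph induced by $Y$. Contexts and their pieces are defined in the same way.

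We write $\hat q$ for the piece $q[\emptyset]$ of a context $q$. Its only effect on its argument is a recolouring, denoted by $\rho_q$.

**Languages.** Let $T$ be a regular set of terms that is closed under pieces, and let $\mathcal C$ be the class of its values. Let $L\subseteq\mathcal C$ be closed under isomorphism, and suppose that the terms of $T$ with value in $L$ form a regular set.

By Courcelle's theorem [9], this setting effectively covers every CMSO-definable language inside every hereditary CMSO-definable class with a given bound on its clique-width. Here CMSO is MSO with modulo counting. Examples of such classes are the forests of Section 2, cographs, and the graphs of treewidth at most $w$.

Definability of $L$ is understood relative to $\mathcal C$. We call $L$ *piecewise testable* if it is definable in $\mathcal B\Sigma_1$. Equivalently, for some $k$, membership depends only on the set of induced subgraphs with at most $k$ vertices. For $t,t'\in T$, we write $t\approx t'$ if both values are in $L$ or neither is.

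Fix one deterministic bottom-up automaton that recognizes both regular sets. The *type* of a context $q$ now consists of the state transformations induced by $q$ and by $\hat q$, together with $\rho_q$. Types form a finite monoid $V$. A context is *idempotent* if its type is.

**Theorem 11.** *In the identities below, $q$ ranges over idempotent contexts, $p$ over pieces of $q$, and $r,s$ over contexts and terms with $rqs\in T$.*

1. *$L$ is definable in $\Delta_2$ if and only if*
$$r\,qpq\,s\approx r\,q\,s. \tag{3}$$
2. *$L$ is piecewise testable if and only if it satisfies (3) and*
$$r\,qp\hat q\,s\approx r\,q\hat q\,s,\qquad r\,\hat qpq\,s\approx r\,\hat qq\,s. \tag{4}$$

All these terms belong to $T$, being pieces of terms $rq^is$. When $\hat q$ has no effect, (4) becomes the identity $u^\omega v=u^\omega=vu^\omega$ of [6]. Identities of the same shape as (4) occur in [4, 16].

The pairs consisting of the type of a context and the type of one of its pieces can be computed by saturation. The identities can therefore be checked, and we obtain:

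**Corollary 12.** *On every hereditary CMSO-definable class of bounded clique-width, it is decidable whether a CMSO sentence defines a piecewise testable language, and whether it defines a $\Delta_2$ language.*

### 5.1 Cores and correctness of the identities

Following [18], a *core* of $G\in\mathcal C$ is a set $X$ of vertices such that $G[Y]\in L\Leftrightarrow G\in L$ for all $Y\supseteq X$.

**Lemma 13.** *On any hereditary class $\mathcal C$, the language $L$ is in $\Delta_2$ if and only if all graphs in $\mathcal C$ have cores of bounded size.*

*Proof.* The witnesses of a $\Sigma_2$ sentence for $L$, or for its complement, form a core.

Conversely, suppose that every graph has a core of size at most $k$, where $k\ge1$. For $G\in L$, let $\bar a$ enumerate such a core. Let $\theta_G$ be the sentence
$$\exists\bar x\ \forall y_1\cdots y_k\ \text{“$\bar x\bar y$ has the same atomic type as $\bar a\bar b$ for some tuple $\bar b$ in $G$”.}$$
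It holds in $G$, and there are finitely many such sentences.

Suppose that $H\in\mathcal C$ satisfies $\theta_G$ with witnesses $\bar x$. If $H$ is empty, then $\bar a$ is empty and $H=G[\emptyset]\in L$. Otherwise, choose a $k$-tuple $\bar y$ that includes a core of $H$. The subgraph induced by $\bar x\bar y$ is isomorphic to an induced subgraph of $G$ containing $\bar a$, so it belongs to $L$. As it contains a core of $H$, we get $H\in L$.

Thus the disjunction of the sentences $\theta_G$ defines $L$. The complement is treated in the same way. ∎

If cores have size at most $k$, then a core of $rq^{k+3}s$ avoids one of the inner copies of $q$. Replacing this copy with $p$ proves (3). So (3) is necessary in both parts of Theorem 11.

Now suppose that membership in $L$ depends only on induced subgraphs with at most $k$ vertices. Put $m=2k+1$. Since $\rho_q$ is idempotent, replacing $\hat q\hat q$ with $\hat q$ never changes the value of a term. Hence in the list
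$$rq^m\hat qs,\qquad rq^mp\hat qs,\qquad rq^{m+1}\hat qs$$
each value is an induced subgraph of the next.

In a piece of the last term with at most $k$ vertices, two consecutive copies of $q$ are fully erased. Deleting one of these copies gives a piece of the first term with the same value. So all three values have the same induced subgraphs of size at most $k$. As $q$ is idempotent, this proves the first identity in (4). The second is symmetric.

### 5.2 Completeness for $\Delta_2$

Assume (3). We will use the following form of Fact 3.

**Fact 14.** *Fix $m$ and a morphism from contexts to a finite monoid. Every term with sufficiently many marked leaves can be written as $rq_1\cdots q_ms$, where each $q_i$ contains a marked leaf and all the $q_i$ have the same idempotent image.*

*Proof.* Descend from the root, always choosing a child with the larger number of marked leaves. If there are $M$ marked leaves, then at least $\log_2M$ of the subterms passed on the way contain one. Cut the branch accordingly and apply Fact 3. ∎

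Call a piece $p'$ of a context $p$ *faithful* if $rp's\approx rps$ whenever $rps\in T$. A faithful piece of a faithful piece is again faithful.

**Lemma 15.** *There is a number $c$ such that every context has a faithful piece with at most $c$ vertices.*

*Proof.* Take a faithful piece $p'$ with as few vertices as possible. If it has many vertices, apply Fact 14 to the term $p'0$, with $m=6$, marking the vertices and using the type morphism.

At most one of the six factors contains the position of the hole of $p'$. So there are three consecutive factors $q_1,q_2,q_3$ that avoid it. They have the same idempotent type. In any term $rp's\in T$, replacing $q_2$ with $\hat q_2$ has the same effect on the state as replacing $q_1q_2q_3$ with $q_2\hat q_2q_2$. By (3), erasing $q_2$ therefore gives a smaller faithful piece, a contradiction. ∎

By Lemma 13, the next lemma completes the proof of Theorem 11(1). Its proof is the argument of Proposition 7, with cores in place of patterns.

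**Lemma 16.** *The graphs in $\mathcal C$ have cores of bounded size.*

*Proof.* Choose $N$ such that every sequence of $N$ types has a nonempty block with an idempotent product. Put $M=2Nc|V|$. For a context $q$, let $P(q)$ be the set of types of its pieces. Note that $P(qq')=P(q)P(q')$.

Let $t\in T$, and let $X$ be a core of minimum size. Suppose that $X$ is large. Apply Fact 14 with $m=2N+M+1$, marking $X$, and merge the middle $M+1$ factors. This gives
$$t=r\;q_1\cdots q_N\;w\;q'_1\cdots q'_N\;s,$$
where $w$ contains more than $M$ vertices of $X$. The $2N+1$ factors $q_i,w,q'_i$ have the same idempotent type and the same set $P=PP$ of types of pieces.

In each of the $2N$ factors $q_i,q'_i$, and for each $v\in P$, choose a piece of type $v$ and then a faithful piece of it with at most $c$ vertices. Let $Z$ be the set of all vertices so chosen, so that $|Z|\le M$. Obtain $X'$ from $X$ by removing the vertices of $w$ and adding $Z$. Then $|X'|<|X|$. We reach a contradiction by showing that $X'$ is a core.

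Fix $Y\supseteq X'$, and put $r'=r[Y]$ and $s'=s[Y]$. Let $S$ be the set of all nonempty products of pieces of the $2N+1$ factors. It is closed under products and pieces, and its types belong to $P$.

For $x\in S$ we have $r'xs'\in T$. Indeed, this term is a piece of $rys$ for some product $y$ of whole factors, and $rys$ has the same state as $t$. We can therefore define a congruence on $S$ by
$$x\sim x'\quad\text{if}\quad r'yxzs'\approx r'yx'zs'\ \text{ for all } y,z\in S\cup\{\square\}.$$
Members of $S$ of equal type are congruent, and each member of $S$ is congruent to its faithful pieces.

Choose blocks $f$ of $q_1[Y]\cdots q_N[Y]$ and $f'$ of $q'_1[Y]\cdots q'_N[Y]$ that are idempotent. We claim that
$$fxf\sim f\quad\text{and}\quad f'xf'\sim f'\qquad\text{for all }x\in S.$$

Suppose that $f$ consists of $j$ factors. Since $P=P^j$, the type of $x$ is a product $v_1\cdots v_j$ of members of $P$. In the $i$-th factor of $f$, take the small faithful piece chosen for $v_i$. It is present because $Z\subseteq Y$. The product $x'$ of these pieces is a piece of $f$, and $x'\sim x$. By (3), $fxf\sim fx'f\sim f$. The same argument applies to $f'$, and the claim follows.

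As in Lemma 8, the claim gives $fzf'\sim fzf'ff'\sim ff'$ for every $z\in S$. So we may replace $w[Y]$ with $w$ in $t[Y]$ without changing membership in $L$. The resulting piece of $t$ contains $X$. Hence $t[Y]\approx t$, as required. ∎

### 5.3 Completeness for piecewise testability

Assume (3) and (4). An *alternating chain* in $G\in\mathcal C$ is a sequence $X_1\subseteq\cdots\subseteq X_m$ of sets of vertices such that $G[X_i]\in L$ exactly for odd $i$. Let $U_m$ be the set of graphs in $\mathcal C$ that have such a chain of length $m$.

By Lemma 16, cores have size at most some $k$. Given a chain, choose such a core in each $G[X_i]$, and intersect every $X_i$ with the union of these cores. This gives an alternating chain on at most $mk$ vertices. Hence each $U_m$ is definable in $\Sigma_1$.

Moreover, $G\in L$ if and only if the maximum length of an alternating chain in $G$ is odd. Indeed, if the parity were wrong, we could append the set of all vertices to a longest chain. So $L$ is a finite boolean combination of the sets $U_m$, provided that the following holds.

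**Lemma 17.** *The lengths of alternating chains are bounded.*

*Proof.* We adapt the Ramsey argument used for fractals in [6]. Suppose that the value of $t\in T$ has a very long alternating chain. Order the vertices so that every member of the chain is an initial segment. For a vertex $y$, let $A_y$ be the set of vertices before $y$, and let $B_y=A_y\cup\{y\}$. There are many *critical* vertices, meaning vertices $y$ with $t[A_y]\not\approx t[B_y]$.

By Fact 14 and the Erdős–Szekeres theorem, we can write $t=rc_1\cdots c_ms$ with $m$ large, where $c_i$ contains a critical vertex $y_i$ and the sequence $y_1,\dots,y_m$ is monotone in our order. We treat the increasing case. The decreasing case is its mirror image and uses the second identity in (4).

Put $B_i=B_{y_i}$ and $c_{ij}=c_{i+1}\cdots c_j$. Colour each triple $i<j<l$ with the types of $c_{ij}[B_l]$ and $c_{jl}[B_i]$. Ramsey's theorem gives six indices on which the colour is constant, say $(e,f)$. Regroup the factors and call these indices $0,\dots,5$, so that $y_i$ lies in $c_i$ for $1\le i\le5$.

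Both $e$ and $f$ are idempotent, because $c_{02}=c_{01}c_{12}$ and $c_{13}=c_{12}c_{23}$. They are the types of two pieces of $c_{12}$, so contexts of types $e$ and $f$ have the same type once they are fully erased.

Let $Y$ be either $A_{y_2}$ or $B_2$. The two choices differ only inside $c_2$, so
$$t[Y]=r'\;c_1[Y]\;c_{13}[Y]\;g\;s',\qquad g=c_4[Y],$$
where $r'$, $c_1[Y]$, $g$ and $s'$ do not depend on the choice. The context $c_1[Y]$ has type $e$, and $g$ has type $f$. Put
$$q=c_{14}[B_5],\qquad p=c_{14}[Y]=c_{13}[Y]\,g.$$
Then $q$ has type $e$, and $p$ is a piece of $q$.

By (3), we may replace $g$ with $g\hat gg$. Replacing $c_1[Y]$ with $q$ and $\hat g$ with $\hat q$ then preserves the state. This gives
$$t[Y]\approx r'\,qp\hat q\,gs'.$$

The term $r'qgs'$ belongs to $T$. Indeed, it has the same state as $r'\,c_1[Y]\,c_{13}[B_5]\,g\,s'$, which is a piece of $t$. So (4) applies and yields
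$$t[Y]\approx r'\,q\hat q\,gs'.$$
The right-hand side does not depend on the choice of $Y$. This contradicts the fact that $y_2$ is critical. ∎

The proof of Theorem 11 is complete.

## 6. Variations

### 6.1 Commutative languages

We return to forests and remove $<_{\rm dfs}$ from the signature. Contexts keep only the predicate *above*. Let $\preceq_n^c$ be the relation of Section 3 for this signature. In this subsection, all sets of forests and contexts are closed under reordering siblings.

**Theorem 18.** *Let $n\ge2$. A regular forest language is definable in $\Delta_{n+1}(<)$ if and only if $H_L$ is commutative and $eve=e$ for every idempotent $e$ and every $v\preceq^c_ne$. Membership in $\Delta_3(<)$ is decidable.*

The case $n=1$ is in [5].

Commutativity is necessary, since sentences over $<$ do not distinguish a forest from its reorderings. When it holds, reordering preserves types. Lemmas 1, 4, 8 and 10, Propositions 7 and 9, and Section 4.1 then keep their proofs. Kruskal's theorem remains true, since there are only more embeddings. The one step that used the depth-first order is Lemma 2, which we replace with the following.

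**Lemma 19.** *Let $n\ge2$. If the forest languages $K,K'$ and the context language $P$ are in $\Sigma_{n+1}(<)$, then so are $K+K'$ and $PK$.*

*Proof.* Let $k$ bound the ranks of the defining sentences. Take $s\in K$ and $s'\in K'$, and fix witnesses for their existential quantifiers.

In each of these two forests, select the trees that contain witnesses. Among the remaining trees, select $k$ from each $\equiv_{n,k}$-class, or all of them if there are fewer. Call a class *abundant* for that forest if $k$ trees were selected from it. Consider the sentence which says:

- there are distinct roots, one for each selected tree, such that the tree at each of these roots, with suitable witnesses, is $\lesssim_{n,k}$ the corresponding selected tree;
- the tree at every other root is $\lesssim_{n,k}$ the members of an abundant class.

Being $\lesssim_{n,k}$ a fixed tree is a $\Pi_n$ condition, and not being a root is a $\Sigma_1$ condition. Since $n\ge2$, the sentence is in $\Sigma_{n+1}$. It holds in $s+s'$.

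Any model of this sentence splits into two forests, corresponding to $s$ and $s'$. By Lemma 1, the first, with its witnesses, is $\lesssim_{n,k}$ a forest obtained from $s$ by changing the number of trees in the abundant classes while keeping at least $k$ in each. Such a change is invisible at rank $k$. So the first forest is in $K$, and likewise the second is in $K'$. Only finitely many sentences arise, and their disjunction defines $K+K'$.

For $PK$, write any $p\in P$, up to reordering, as $p_1(s+\square)$, where the hole of $p_1$ has no siblings. Let $P_1$ be the set of contexts $p'_1$ whose hole has no siblings and which satisfy $p_1\lesssim_{n+1,k}p'_1$. Let $S$ be the set of forests $s'$ with $s\lesssim_{n+1,k}s'$. By Lemma 1, $P_1(S+\square)\subseteq P$. Hence $PK$ is a finite union of sets $P_1(S+K)$, and we have just shown that $S+K$ is in $\Sigma_{n+1}$.

Finally, a factorization in which the hole has no siblings either has the empty context as its first factor or is specified by the parent of the hole. Both factors are defined from that node without quantifiers. We conclude by relativization, as in Lemma 2. ∎

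### 6.2 Tree languages

The set of trees is in $\Delta_2(<)$. A forest is a tree if some node is an ancestor of all the others. It fails to be a tree if it is empty or has two nodes with no common ancestor, counting each node as its own ancestor. Both conditions are in $\Sigma_2$.

Consequently, for $m\ge2$, a set of trees is definable in $\Delta_m$ among trees if and only if it is definable in $\Delta_m$ among forests. Theorems 5, 6 and 18 thus apply to tree languages without change.

### 6.3 Unbounded clique-width

The bound on clique-width in Corollary 12 cannot be removed.

**Proposition 20.** *On a hereditary class $\mathcal C$ of undirected graphs of unbounded clique-width, both problems of Corollary 12 are undecidable.*

*Proof.* Courcelle and Oum [10] showed that there is a CMSO transduction which produces every finite graph from some member of $\mathcal C$; see [3] for this formulation. Given a first-order sentence $\theta$, backwards translation [9] yields a CMSO sentence $\varphi$ saying that some output has an induced subgraph satisfying $\theta$. Let $L_0$ and $L_1$ be the sets of models of $\varphi$ in $\mathcal C$ with an even and an odd number of vertices, respectively.

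If $\theta$ has no finite model, both languages are empty. Otherwise, one of them has arbitrarily large members. The only core of such a member is its whole vertex set, since deleting a vertex changes the parity. By Lemma 13, that language is not in $\Delta_2$, and so it is not piecewise testable either.

An algorithm for either problem would therefore decide finite satisfiability on graphs, contrary to Trakhtenbrot's theorem. ∎

## 7. Conclusion/discussion

The algebraic description of the levels $\Delta_n$ carries over from words to trees in full, and it gives an algorithm for $\Delta_3$. The proof of Proposition 7 uses only that the classes of contexts come from a congruence of finite index. It may therefore be useful for other logics on trees.

Several questions are not answered here. We obtain no algorithm above $\Delta_3$. Theorem 5 would give one for $\Delta_4$ if $\preceq_3$ were computable, but Lemma 10 relies on a well-quasi-order that has no evident analogue one level up. The minimality argument also uses both inequalities contained in $eve=e$, so it does not characterize $\Sigma_n$ itself. Nor does it settle definability in full first-order logic, the challenge with which [6] ends. Finally, we have not determined the complexity of deciding $\Delta_3$.
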